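\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\RKK}{\mathrm{RKK}}
\newcommand*{\PD}{\mathrm{PD}}
\newcommand*{\ID}{\mathrm{id}}
\newcommand*{\GL}{\mathrm{GL}}
\newcommand*{\SL}{\mathrm{SL}}
\newcommand*{\Or}{\mathrm O}
\newcommand*{\Cl}{\mathrm{Cl}}
\newcommand*{\CONT}{\mathrm C}
\newcommand*{\T}{\mathrm T}
\newcommand*{\C}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Grd}{\mathcal G}
\newcommand*{\Dual}{\mathcal P}
\newcommand*{\Def}{\mathcal N}
\newcommand*{\Hilm}{\mathcal E}
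\newcommand*{\Hils}{\mathcal H}
\newcommand*{\ctau}{\mathcal C_\tau}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Poincar\'e duality for non-proper actions in equivariant Kasparov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kasparov's two Poincar\'e duality isomorphisms for smooth actions of locally compact groupoids that need be neither proper nor isometric. They hold on the range of a canonical idempotent, which comes from the \(\gamma\)-element of \(\GL_n(\R)\). This idempotent is the identity for all actions in dimension at most two and for several geometric structures in higher dimensions.

The idempotent cannot be omitted. For \(n\ge3\), the action of \(\SL_n(\Z)\) on the \(n\)-torus has no equivariant Poincar\'e dual at all. We also determine which flag manifolds of a simple Lie group have a dual, equivariantly for the group or for a lattice in it.
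\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A smooth manifold~\(X\) and its tangent space~\(\T X\) are dual to each other in Kasparov theory. Both spaces depend only on the smooth structure, so that any group of diffeomorphisms acts on both. The classes that implement the duality need a Riemannian metric: one is an elliptic operator, and the other is a Bott element on a tubular neighbourhood of the diagonal. This article is about what remains of the duality when no metric is invariant.

Let~\(\Grd\) be a groupoid with object space~\(Z\) that acts smoothly on a bundle \(X\to Z\) of \(n\)-dimensional manifolds. The first and second duality isomorphisms are
\begin{align}
\label{eq:first}
\KK^\Grd_*(\CONT_0(\T X)\otimes A,B)&\cong\RKK^\Grd_*(X;A,B),\\
\label{eq:second}
\KK^\Grd_*(\CONT_0(X)\otimes A,B)&\cong\KK^{\Grd\ltimes X}_*(\CONT_0(X)\otimes A,\CONT_0(\T X)\otimes B)
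\end{align}
for \(\Grd\)-\(\CONT^*\)-algebras \(A\) and~\(B\). They go back to Gennadi Kasparov's work on isometric group actions~\cite{Kasparov}. Heath Emerson and Ralf Meyer prove them for proper groupoid actions in~\cite{EM}; see \cite{EEK,GM} for other results on proper actions. In \cite[\S7.1]{EM}, they single out the lack of invariant metrics as the obstacle to going further, and they avoid it by replacing~\(X\) by its product with a universal proper \(\Grd\)-space. This loses nothing for amenable groupoids. But it sees only the part of \(\KK^\Grd\) that is cut out by the \(\gamma\)-element of~\(\Grd\), if there is one, and this element is not the identity for an infinite discrete group with Kazhdan's property~(T).

We show that the relevant \(\gamma\)-element is that of \(\GL_n(\R)\). By means of the frame bundle, it defines an idempotent
\[
\gamma_X\in\KK^{\Grd\ltimes X}_0\bigl(\CONT_0(X),\CONT_0(X)\bigr),
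\]
which acts on all four groups above. Our main result, Theorem~\ref{the:main}, says that \emph{\eqref{eq:first} and~\eqref{eq:second} hold on the range of~\(\gamma_X\) for every smooth action of every groupoid}. The fibres need not be compact, and~\(\Grd\) need not have a dual Dirac morphism.

We have \(\gamma_X=1\) if \(n\le2\). We also have \(\gamma_X=1\) if the action preserves a Riemannian or Lorentzian conformal structure, a contact structure in dimension three, or an almost complex structure in dimension four. In all these cases, both dualities hold without modification. For instance, a closed surface is Poincar\'e dual to its tangent space equivariantly for any countable group of diffeomorphisms.

From dimension three on, duality fails in general, and no other \(\CONT^*\)-algebra in the place of \(\CONT_0(\T X)\) repairs it. In the language of~\cite{EM}, there need not be an abstract dual. Theorem~\ref{the:rigid} proves this for actions of groups with property~(T) that have a non-atomic ergodic invariant measure which does not lift to the sphere bundle. The action of \(\SL_n(\Z)\) on the \(n\)-torus for \(n\ge3\) is an example. Thus \emph{all smooth group actions on closed \(n\)-manifolds have Poincar\'e duals if and only if \(n\le2\)}. For flag manifolds, which carry no invariant measure, Theorem~\ref{the:flag} gives a complete answer. If \(Q\) is a proper parabolic subgroup of a simple Lie group~\(L\) and \(\Gamma\) is~\(L\) or a lattice in~\(L\), then \(L/Q\) has a \(\Gamma\)-equivariant dual if and only if \(\gamma_{L/Q}=1\), if and only if no non-compact simple factor of~\(Q\) has property~(T).

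The closest earlier work is the construction of the transverse fundamental class by Alain Connes~\cite{Connes:fundamental} and by Michel Hilsum and Georges Skandalis~\cite{HS}. Connes passes to the bundle of all metrics, where the action becomes triangular, and relates this bundle to~\(X\) by Kasparov's dual Dirac element for \(\GL_n(\R)\). Hilsum and Skandalis construct a Dirac class for triangular actions, using pseudodifferential operators of type \((\rho,1-\rho)\). We take over both ideas. They provide one of the two classes needed for a duality. We supply the other one, without using an invariant tubular neighbourhood. Then we compute the products of the two classes by deforming to the tangent bundle along Connes' tangent groupoid \cite[\S II.5]{Connes:book}. Deformation groupoids are used to prove non-equivariant dualities by Claire Debord and Jean-Marie Lescure~\cite{DL}. Our obstructions count invariant vectors in Kasparov cycles, as Skandalis does in his work on K-nuclearity~\cite{Skandalis}. The argument that isolates the diagonal in Theorem~\ref{the:rigid} is modelled on the rigidity criterion of Adrian Ioana and Yehuda Shalom~\cite{IS}.

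Section~\ref{sec:prelim} introduces~\(\gamma_X\). Section~\ref{sec:triangular} proves both dualities for triangular actions, and Section~\ref{sec:general} deduces the general case. Section~\ref{sec:no_dual} contains the obstructions.

\subsection{Standing assumptions}

All \(\CONT^*\)-algebras are complex, separable, and possibly \(\Z/2\)-graded. Spaces, groups and groupoids are locally compact, Hausdorff and second countable, and groupoids have Haar systems. An undecorated~\(\otimes\) between algebras is taken over~\(Z\). We use the theory of Pierre-Yves Le Gall~\cite{LeGall} with the notation of \cite[\S3]{EM}. In particular,
\[
\RKK^\Grd_*(X;A,B)=\KK^{\Grd\ltimes X}_*(\CONT_0(X)\otimes A,\CONT_0(X)\otimes B).
\]
For a \(\Grd\ltimes X\)-\(\CONT^*\)-algebra~\(\Dual\), the functor~\(T_\Dual\) tensors with~\(\Dual\) over~\(X\) and then forgets the \(X\)-structure. An \emph{abstract dual} for~\(X\) is a \(\Grd\)-\(\CONT^*\)-algebra~\(\Dual\) with a class \(\Theta\in\RKK^\Grd_0(X;\CONT_0(Z),\Dual)\) such that \(g\mapsto\Theta\otimes_\Dual g\) is a bijection \(\KK^\Grd_*(\Dual\otimes A,B)\to\RKK^\Grd_*(X;A,B)\) for all \(A\) and~\(B\). A degree shift can be absorbed into~\(\Dual\).

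Bundles of smooth manifolds are as in \cite[\S7.1]{EM}, with fibres of constant dimension and without boundary. Thus ``smooth'' means that all derivatives along the fibres exist and are continuous on the total space, and \(\T X\) is the tangent bundle along the fibres. We write \(I=[0,1]\).

\section{Preliminaries on structure groups}
\label{sec:prelim}

\subsection{Associated bundles}

Let \(X\) be a \(\Grd\)-space, \(H\) a Lie group, and \(R\to X\) a \(\Grd\)-equivariant principal \(H\)-bundle. There are continuous functors
\begin{equation}
\label{eq:span}
\Grd\ltimes X\longleftarrow(\Grd\times H)\ltimes R\longrightarrow H.
\end{equation}
The first is an equivalence of groupoids and hence induces an equivalence of Kasparov categories~\cite{LeGall}. This yields a symmetric monoidal functor from \(\KK^H\) to \(\KK^{\Grd\ltimes X}\), which we denote by \(A\mapsto A_X\) and \(x\mapsto x_X\). The algebra~\(A_X\) consists of the \(\CONT_0\)-sections of \(R\times_HA\). The class~\(x_X\) is characterised by having the same pull-back to the middle of~\eqref{eq:span} as~\(x\).

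\subsection{The tangential \(\gamma\)-element}

A Lie group has \emph{no Kazhdan factor} if each non-compact simple quotient of its Lie algebra is isomorphic to some \(\mathfrak{so}(k,1)\) or \(\mathfrak{su}(k,1)\). A connected Lie group with any other simple Lie algebra has property~(T), see~\cite{BHV}.

\begin{theorem}
\label{the:gamma}
Let \(H\) be a Lie group with finitely many components. There is an idempotent \(\gamma_H\in\KK^H_0(\C,\C)\) such that, for every maximal compact subgroup~\(K\),
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \(\gamma_H\) restricts to~\(1\) on~\(K\), and restriction maps \(\gamma_H\cdot\KK^H_*(A,B)\) bijectively onto \(\KK^K_*(A,B)\) for all \(A\) and~\(B\);
\item \(\gamma_H\) acts as the identity on each \(H\ltimes(H/K)\)-\(\CONT^*\)-algebra.
\end{enumerate}
If \(H\) has no Kazhdan factor, then \(\gamma_H=1\).
\end{theorem}

Assertions (1) and~(2) are in \cite[\S5]{Kasparov}. For the last one, \cite[Theorem 5.9]{Kasparov} allows us to divide out the radical. The quotient has the Haagerup property \cite[Chapter 4]{CCJJV}, so that its \(\gamma\)-element is~\(1\) by~\cite{HK}.

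\begin{definition}
Let \(\Grd\) act smoothly on a bundle~\(X\) of \(n\)-manifolds. Put \(G=\GL_n(\R)\), and use the frame bundle of~\(\T X\) to define \(\gamma_X=(\gamma_G)_X\).
\end{definition}

For a \(\Grd\ltimes X\)-\(\CONT^*\)-algebra~\(C\), the class \(\gamma_X\otimes_X\ID_C\) is an idempotent endomorphism of~\(C\) in \(\KK^{\Grd\ltimes X}\), and hence in \(\KK^\Grd\). We let~\(\gamma_X\) act on the groups in \eqref{eq:first} and~\eqref{eq:second} through this endomorphism of the first variable.

\begin{lemma}
\label{lem:gamma_one}
Let \(H\) be a Lie group with finitely many components and no Kazhdan factor. Suppose that \(\T X\) is equivariantly isomorphic to \(R\times_H\R^n\) for an equivariant principal \(H\)-bundle~\(R\) and a representation \(H\to G\). Then \(\gamma_X=1\).
\end{lemma}

\begin{proof}
The functor \(\KK^G\to\KK^{\Grd\ltimes X}\) factors through \(\KK^H\). The pull-back of~\(\gamma_G\) to~\(H\) restricts to~\(1\) on a maximal compact subgroup, because the image of this subgroup in~\(G\) is compact. This restriction map is injective by Theorem~\ref{the:gamma}.
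\end{proof}

\begin{example}
\label{exa:structures}
Lemma~\ref{lem:gamma_one} applies to all actions with \(n\le2\), because \(\mathfrak{sl}_2(\R)\cong\mathfrak{so}(2,1)\). It applies to an invariant almost complex structure for \(n=4\), because \(\mathfrak{sl}_2(\C)\cong\mathfrak{so}(3,1)\). It applies to invariant Riemannian and Lorentzian conformal structures, and so to proper actions. It also applies if \(\T X\) has an invariant filtration with quotients of rank at most two, such as a contact structure for \(n=3\).
\end{example}

\section{Duals for triangular bundles}
\label{sec:triangular}

\begin{definition}
A \emph{triangular bundle} is a bundle of smooth manifolds \(q\colon Y\to Z\) with a smooth \(\Grd\)-action, an invariant smooth subbundle \(U\subseteq\T Y\), and invariant smooth Euclidean metrics on~\(U\) and on \(N=\T Y/U\). We put \(\gr\T Y=U\oplus N\), and let \(\ctau(Y)\) be the algebra of \(\CONT_0\)-sections of the complex Clifford bundle \(\Cl(\gr\T Y)\).
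\end{definition}

No complement to~\(U\) is assumed to be invariant. We are going to construct two Kasparov cycles on canonical equivariant Hilbert modules. Their operators depend on choices that ignore the action. Call an operator on such a module \emph{negligible} if its products with all elements of the algebra acting on the left are compact. In both cases, we show that
\begin{equation}
\label{eq:choices}
\text{any two choices give operators with negligible difference.}
\end{equation}
This has two consequences. First, pull~\(Y\) back to the arrow space of~\(\Grd\) along the source and range maps. The action identifies the two resulting bundles, and the two pull-backs of our operator come from two sets of choices on this bundle. Hence~\eqref{eq:choices} yields the equivariance condition for a Kasparov cycle. Secondly, the resulting classes are \emph{natural}: they commute with pull-back along continuous functors between groupoids. By~\eqref{eq:span}, they also commute with passing to associated bundles.

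\subsection{The Dirac class}

The following is the construction of Hilsum and Skandalis~\cite{HS}, in the form in which we need it.

\begin{lemma}
\label{lem:Dirac}
A triangular bundle has a natural class \(D_Y\in\KK^\Grd_0\bigl(\ctau(Y),\CONT_0(Z)\bigr)\). If~\(Y\) is a Euclidean vector space with an orthogonal action of a compact group and~\(U\) is an invariant subspace, then~\(D_Y\) is Kasparov's Dirac class.
\end{lemma}

\begin{proof}
The metrics on \(U\) and~\(N\) define an invariant density on the fibres of~\(Y\). Let~\(\Hils\) be the Hilbert \(\CONT_0(Z)\)-module of fibrewise \(L^2\)-sections of \(\Lambda^*_\C(\gr\T Y)\). Write \(e(v)\) for exterior multiplication. The algebra \(\ctau(Y)\) acts on~\(\Hils\) through \(v\mapsto e(v)+e(v)^*\). The odd self-adjoint operators \(\hat c(v)=i(e(v)-e(v)^*)\) commute with this action in the graded sense, and \(\hat c(v)^2=|v|^2\).

Choose a smooth complement to~\(U\). It identifies a covector~\(\xi\) with a pair \((\xi_U,\xi_N)\in\gr\T Y\). With \(\langle\xi\rangle=(1+|\xi|^2)^{1/2}\), put
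\[
w=\bigl(\xi_U,\langle\xi\rangle^{-1/3}\xi_N\bigr),\qquad\nu=w/\langle w\rangle.
\]
The function~\(w\) is a symbol of order one and type \((1,0)\), and \(\langle w\rangle\ge\langle\xi\rangle^{2/3}\). The \(k\)th derivatives of \(w\mapsto w/\langle w\rangle\) are \(O(\langle w\rangle^{-k})\). So the chain rule gives
\[
|\partial_y^\alpha\partial_\xi^\beta\nu|\le C_{\alpha\beta}\langle\xi\rangle^{|\alpha|/3-2|\beta|/3}
\]
on compact subsets of each chart. That is, \(\nu\) has order zero and type \((2/3,1/3)\).

We recall the calculus for this type from \cite[\S\S2.1--2.2]{Hormander}. Operators of order zero are locally bounded on~\(L^2\). Products, adjoints and changes of coordinates act on symbols in the usual way, up to errors of order~\(-1/3\). A compactly supported operator of order zero is compact if its symbol tends to zero at infinity. The estimates involve finitely many symbol seminorms at a time, so that they hold locally uniformly on~\(Z\). Thus our families are \(*\)-strongly continuous. If their symbols tend to zero uniformly, then they are norm limits of families with continuous, compactly supported kernels, and so they are compact on~\(\Hils\).

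Take a locally finite smooth partition of unity \(\sum\varphi_j^2=1\) with compact supports in charts. In the same charts, take compactly supported smooth \(\psi_j\colon Y\to[0,1]\) that equal~\(1\) on \(\supp\varphi_j\). Let~\(F_j\) be an odd self-adjoint quantisation of \(\psi_j\hat c(\nu)\) with compact support. Since \(F_j^2-\psi_j^2\) is compact, we may make~\(F_j\) a contraction by a compact perturbation. Then \(F=\sum\varphi_jF_j\varphi_j\) converges strictly. Since \(|\nu|\to1\) at infinity, the calculus shows that \((\Hils,F)\) is a Kasparov cycle for \(\ctau(Y)\) and \(\CONT_0(Z)\). It also shows that~\(F\) depends, up to negligible operators, only on~\(\nu\) modulo symbols that tend to zero.

Another complement leaves~\(\xi_U\) unchanged. It changes \(\xi_N\) and \(\langle\xi\rangle\) by \(O(|\xi_U|)\), and the old and new values of \(\langle\xi\rangle\) are comparable, locally uniformly on~\(Y\). Hence it changes~\(w\) by \(O(\langle\xi\rangle^{-1/3}|\xi_U|)\). Since \(|\xi_U|\le|w|\), it changes~\(\nu\) by \(O(\langle\xi\rangle^{-1/3})\). This proves~\eqref{eq:choices}, and we let \(D_Y=[\Hils,F]\).

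In the Euclidean case, use the orthogonal complement and the invariant Fourier multiplier \(\hat c(\nu)\). The Dirac class is given by the multiplier \(\hat c(\xi/\langle\xi\rangle)\). The anticommutator of these two operators is the non-negative multiplier \(2\nu\cdot\xi/\langle\xi\rangle\). So they are homotopic through invariant operators \cite[Proposition 17.2.7]{Blackadar}.
\end{proof}

\subsection{The local dual Dirac class}

The usual Bott cycle lives on a tubular neighbourhood of a section, which need not be invariant here. We use the whole bundle and the complement of the section instead. Both are invariant, and we cancel them against each other away from the section.

\begin{lemma}
\label{lem:Bott}
Let \(Y\) be a triangular bundle with an equivariant section \(o\colon Z\to Y\). Let~\(E\) be an equivariant Euclidean vector bundle on~\(Y\) with an equivariant isometry \(o^*E\cong o^*\gr\T Y\). These data have a natural class
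\[
\theta_{Y,E}\in\KK^\Grd_0\bigl(\CONT_0(Z),\CONT_0(Y;\Cl E)\bigr).
\]
In the Euclidean case of Lemma~\textup{\ref{lem:Dirac}}, with \(o=0\) and \(E=\gr\T Y\), it is the Bott class.
\end{lemma}

\begin{proof}
By partitions of unity, we may choose
\begin{itemize}
\item a smooth map \(v\colon Y\to o^*\T Y\) over~\(Z\) that vanishes on \(o(Z)\) and whose derivative along the fibres is the identity there;
\item a complement to \(o^*U\) in \(o^*\T Y\), so that \(v=(v_U,v_N)\);
\item a bundle map \(\kappa\colon q^*o^*E\to E\) that is the identity on \(o(Z)\).
\end{itemize}
Put \(w=(|v|^{1/3}v_U,v_N)\). Then \(|w|\ge|v|^{4/3}\) where \(|v|\le1\). So \(\nu=\kappa w/|\kappa w|\) is a unit section of~\(E\) on \(O\setminus o(Z)\) for some neighbourhood~\(O\) of~\(o(Z)\).

The map \(v\mapsto|v|^{1/3}v_U\) has derivative \(O(|v|^{1/3})\). Another choice of~\(v\) differs from the first by \(O(|v|^2)\) and so changes~\(w\) by \(O(|v|^2)\). Another complement fixes~\(v_N\) and changes~\(v_U\) by \(O(|v_N|)\), and so changes~\(w\) by \(O(|v|^{1/3}|v_N|)\). In both cases, the error divided by~\(|w|\) tends to zero at~\(o(Z)\). The same holds for a change of~\(\kappa\). Therefore, any two choices satisfy
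\begin{equation}
\label{eq:direction}
\nu-\nu'\to0\quad\text{at \(o(Z)\), locally uniformly on~\(Z\).}
\end{equation}

Next choose a continuous \(a\colon Y\to[0,1]\) that is~\(1\) near~\(o(Z)\) and whose support lies in~\(O\) and is proper over~\(Z\). Put \(b=(1-a^2)^{1/2}\). Choose a continuous \(\varrho\colon Y\to[0,1]\) that vanishes on~\(o(Z)\) and is~\(1\) on \(\supp b\). Let
\[
\Hilm_0=\CONT_0(Y;\Cl E),\qquad\Hilm_1=\CONT_0(Y\setminus o(Z);\Cl E).
\]
These are equivariant Hilbert modules over \(\CONT_0(Y;\Cl E)\). Reverse the grading of~\(\Hilm_1\), let~\(\nu\) act by Clifford multiplication, and put
\[
F=\begin{pmatrix}a\varrho\nu&b\\b&-a\nu\end{pmatrix}\quad\text{on }\Hilm_0\oplus\Hilm_1.
\]
This is a well-defined odd self-adjoint operator, because \(a\varrho\nu\) extends continuously to~\(Y\) and~\(b\) vanishes near~\(o(Z)\). Since \(b\varrho=b\),
\begin{equation}
\label{eq:square}
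1-F^2=\begin{pmatrix}a^2(1-\varrho^2)&0\\0&0\end{pmatrix}.
\end{equation}
This operator is negligible because \(\supp a\) is proper over~\(Z\).

Let~\(F'\) come from other choices. All entries of \(F-F'\) have proper support over~\(Z\). The upper left entry is continuous on~\(Y\). The off-diagonal entries vanish near~\(o(Z)\), and the lower right entry tends to zero at~\(o(Z)\) by~\eqref{eq:direction}. Hence \(F-F'\) is negligible. This proves~\eqref{eq:choices}, and we let \(\theta_{Y,E}=[\Hilm_0\oplus\Hilm_1,F]\).

In the Euclidean case, let \(v\) and~\(\kappa\) be identity maps, use the orthogonal complement, and take \(a\) and~\(\varrho\) radial. Now~\(\nu\) is defined on \(Y\setminus\{0\}\), and \(1-\varrho\) has compact support. Deform~\(a\) linearly to the constant function~\(1\), changing~\(b\) accordingly. Equation~\eqref{eq:square} remains valid, so that this is an invariant operator homotopy. It ends at the sum of \((\Hilm_0,\varrho\nu)\) and a degenerate cycle. Since \(\nu\cdot v>0\), we may then deform~\(\nu\) to \(v/|v|\) through unit sections. This gives the Bott cycle.
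\end{proof}

\begin{lemma}
\label{lem:linear}
Let \(Y\to Z\) be an equivariant vector bundle with an invariant subbundle and invariant metrics on the subbundle and the quotient. View~\(Y\) as a triangular bundle, and let~\(o\) be the zero section. Then \(D_Y\) and \(\theta_{Y,\gr\T Y}\) are invertible.
\end{lemma}

\begin{proof}
We may assume that the subbundle and the quotient have constant ranks \(k\) and~\(l\). The structure group reduces to the group~\(H\) of block triangular matrices with diagonal blocks in \(K=\Or(k)\times\Or(l)\). By naturality, it suffices to treat the action of~\(H\) on~\(\R^{k+l}\). The restrictions of the two classes to~\(K\) are the Dirac and Bott classes, which are invertible by equivariant Bott periodicity \cite[\S5]{Kasparov:functor}. Since~\(H\) has no Kazhdan factor, restriction to~\(K\) is fully faithful by Theorem~\ref{the:gamma}. Hence it detects invertibility.
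\end{proof}

\subsection{Construction of the duality maps}

Fix a triangular bundle~\(Y\), and put \(\Dual=\ctau(Y)\) and \(D=D_Y\). Let
\[
\Def=\bigl(\T Y\times\{0\}\bigr)\sqcup\bigl(Y\times_ZY\times(0,1]\bigr)
\]
be the tangent groupoid along the fibres. A chart of~\(Y\) gives coordinates \((z,x,u,t)\) on~\(\Def\). These stand for the pair \((x,x+tu)\) in the fibre over~\(z\) if \(t>0\), and for the vector~\(u\) at~\(x\) if \(t=0\). A fibrewise diffeomorphism~\(\phi\) acts by
\[
(x,u,t)\mapsto\Bigl(\phi(x),\int_0^1\phi'(x+\tau tu)u\,d\tau,t\Bigr).
\]
Hence~\(\Grd\) acts on~\(\Def\), and the two projections \(r,s\colon\Def\to Y\times I\), given by \((x,t)\) and \((x+tu,t)\), are bundles of smooth manifolds with smooth actions of \(\Grd\ltimes(Y\times I)\).

For \(t>0\), a vector tangent to a fibre of~\(r\) is a tangent vector to the second copy of~\(Y\). Dividing it by~\(t\), we get an equivariant smooth isomorphism \(\ker dr\cong s^*\T Y\) that extends to \(t=0\); in our coordinates, it is \(\dot u\mapsto\dot u\). Similarly, we get \(\ker ds\cong r^*\T Y\), given by \(\dot u\mapsto-\dot u\). So \(r\) and~\(s\) are triangular bundles, with Clifford algebras \(s^*\Dual\) and \(r^*\Dual\), respectively. The units of~\(\Def\) form an equivariant section of~\(r\), on which \(r=s\). We apply Lemma~\ref{lem:Dirac} to \(r\) and~\(s\), and Lemma~\ref{lem:Bott} to~\(r\) with \(E=s^*\gr\T Y\) and \(E=r^*\gr\T Y\). This gives four classes
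\begin{align*}
D_r&\colon s^*\Dual\to\CONT_0(Y\times I),&\theta&\colon\CONT_0(Y\times I)\to s^*\Dual,\\
D_s&\colon r^*\Dual\to\CONT_0(Y\times I),&\tilde\theta&\colon\CONT_0(Y\times I)\to r^*\Dual
\end{align*}
in \(\KK^{\Grd\ltimes(Y\times I)}\). Here~\(\Def\) is a space over \(Y\times I\) via~\(s\) for~\(D_s\), and via~\(r\) for the other three.

At \(t=0\), both \(r\) and~\(s\) are the vector bundle \(\T Y\to Y\). The sign in the identification of \(\ker ds\) only amounts to an automorphism of the Clifford bundle. So by naturality and Lemma~\ref{lem:linear},
\begin{equation}
\label{eq:invertible}
\text{\(D_r\), \(D_s\), \(\theta\) and \(\tilde\theta\) are invertible in \(\KK^{\Grd\ltimes Y}\) at \(t=0\).}
\end{equation}
At \(t=1\), naturality gives \(D_r=\ID_{\CONT_0(Y)}\otimes D\) and \(D_s=D\otimes\ID_{\CONT_0(Y)}\). We define
\[
\Theta\colon\CONT_0(Y)\to\CONT_0(Y)\otimes\Dual,\qquad\widetilde\Theta\colon\CONT_0(Y)\to\Dual\otimes\CONT_0(Y)
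\]
as the restrictions of \(\theta\) and~\(\tilde\theta\) to \(t=1\). Both are classes in \(\KK^{\Grd\ltimes Y}\) for the \(Y\)-structure on the first tensor factor.

\begin{theorem}
\label{the:triangular}
For every triangular bundle~\(Y\) and all \(\Grd\)-\(\CONT^*\)-algebras \(A\) and~\(B\), the maps
\begin{align*}
\PD&\colon\KK^\Grd_*(\Dual\otimes A,B)\to\RKK^\Grd_*(Y;A,B),&g&\mapsto\Theta\otimes_\Dual g,\\
\PD_2&\colon\KK^{\Grd\ltimes Y}_*(\CONT_0(Y)\otimes A,\Dual\otimes B)\to\KK^\Grd_*(\CONT_0(Y)\otimes A,B),&\alpha&\mapsto\bar\alpha\otimes_\Dual D
\end{align*}
are isomorphisms. Here the bar means that the \(Y\)-structure is forgotten.
\end{theorem}

\subsection{Verifying the duality isomorphisms}

\begin{proof}[Proof of Theorem~\textup{\ref{the:triangular}}]
As in \cite[\S\S4 and~6]{EM}, define maps in the opposite directions by
\[
\PD^*(f)=T_\Dual(f)\otimes_\Dual D,\qquad\PD_2^*(\beta)=\widetilde\Theta\otimes_{\CONT_0(Y)}\beta.
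\]
It suffices to show that all four composite maps are bijective. Abbreviate \(C[I]=\CONT(I,C)\). A \(\CONT(I)\)-linear class from \(C[I]\) to \(C'[I]\) has the same restriction at \(0\) and~\(1\) by homotopy invariance, and restriction commutes with Kasparov products and forgetful functors. We omit identity maps on \(A\) and~\(B\) from the notation.

\emph{The map \(\PD\circ\PD^*\).} For \(f\in\RKK^\Grd_*(Y;A,B)\), consider the product
\[
\CONT_0(Y)[I]\otimes A\xrightarrow{\theta}s^*\Dual\otimes A\xrightarrow{s^*(\ID_\Dual\otimes_Yf)}s^*\Dual\otimes B\xrightarrow{D_r}\CONT_0(Y)[I]\otimes B.
\]
The middle class is linear over~\(\Def\), so that all three are linear over \(Y\times I\) via~\(r\). At \(t=1\), the middle class is \(\ID_{\CONT_0(Y)}\otimes T_\Dual(f)\), and the product is \(\PD(\PD^*(f))\). At \(t=0\), we have \(r=s\), and the middle class is the exterior product over~\(Y\) of~\(f\) with an identity. So the product is \(u_1\otimes_Yf\), where~\(u_1\) is the product of \(\theta\) and~\(D_r\) at \(t=0\). This class is invertible by~\eqref{eq:invertible}.

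\emph{The map \(\PD^*\circ\PD\).} Since \(g\) and~\(D\) act on different tensor factors, we have \(\PD^*(\PD(g))=u_2\otimes_\Dual g\), where \(u_2\in\KK^\Grd_0(\Dual,\Dual)\) is \(T_\Dual(\Theta)\) followed by \(D\otimes\ID_\Dual\). This is the restriction to \(t=1\) of
\[
\Dual[I]\xrightarrow{\ID_\Dual\otimes_Y\theta}r^*\Dual\otimes_\Def s^*\Dual\xrightarrow{D_s\otimes_Y\ID_\Dual}\Dual[I],
\]
viewed as a product in \(\KK^{\Grd\times I}\). Both factors are invertible at \(t=0\). Hence~\(u_2\) is invertible.

\emph{The map \(\PD_2\circ\PD_2^*\).} In the same way, \(\PD_2(\PD_2^*(\beta))=u_3\otimes_{\CONT_0(Y)}\beta\), where \(u_3\in\KK^\Grd_0(\CONT_0(Y),\CONT_0(Y))\) is~\(\widetilde\Theta\) followed by \(D\otimes\ID_{\CONT_0(Y)}\). This is the restriction to \(t=1\) of
\[
\CONT_0(Y)[I]\xrightarrow{\tilde\theta}r^*\Dual\xrightarrow{D_s}\CONT_0(Y)[I].
\]
So~\(u_3\) is invertible by~\eqref{eq:invertible}.

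\emph{The map \(\PD_2^*\circ\PD_2\).} Given~\(\alpha\), consider the product
\[
\CONT_0(Y)[I]\otimes A\xrightarrow{\tilde\theta}r^*\Dual\otimes A\xrightarrow{\ID\otimes_\Def s^*\alpha}(r^*\Dual\otimes_\Def s^*\Dual)\otimes B\xrightarrow{\ID_\Dual\otimes_YD_r}\Dual[I]\otimes B,
\]
which is linear over \(Y\times I\) via~\(r\). At \(t=1\), it is \(\PD_2^*(\PD_2(\alpha))\). At \(t=0\), the first two factors form the exterior product of \(\tilde\theta\) and~\(\alpha\) over~\(Y\), so that we may apply~\(\alpha\) first. The product becomes \(\alpha\otimes_\Dual u_4\), where \(u_4\in\KK^{\Grd\ltimes Y}_0(\Dual,\Dual)\) is \(\tilde\theta\otimes_Y\ID_\Dual\) followed by \(\ID_\Dual\otimes_YD_r\), both at \(t=0\). This class is invertible by~\eqref{eq:invertible} as well.
\end{proof}

\section{Duals for arbitrary smooth actions}
\label{sec:general}

\begin{theorem}
\label{the:main}
Let a groupoid~\(\Grd\) act smoothly on a bundle of smooth manifolds~\(X\). There are isomorphisms
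\begin{align*}
\gamma_X\cdot\KK^\Grd_*(\CONT_0(\T X)\otimes A,B)&\cong\gamma_X\cdot\RKK^\Grd_*(X;A,B),\\
\gamma_X\cdot\KK^\Grd_*(\CONT_0(X)\otimes A,B)&\cong\gamma_X\cdot\KK^{\Grd\ltimes X}_*(\CONT_0(X)\otimes A,\CONT_0(\T X)\otimes B),
\end{align*}
which are natural in the \(\Grd\)-\(\CONT^*\)-algebras \(A\) and~\(B\). The first one is the Kasparov product with a class \(\Theta_X\in\RKK^\Grd_0\bigl(X;\CONT_0(Z),\CONT_0(\T X)\bigr)\).
\end{theorem}

We prove this after introducing a variant of the bundle of metrics. Let \(G=\GL_n(\R)\) and \(K=\Or(n)\), so that \(G/K\) is the space of inner products on~\(\R^n\). Let~\(S\) be the total space of the tangent bundle of~\(G/K\). It is a proper \(G\)-manifold, and we fix an invariant Riemannian metric on it. Let \(\pi\colon W\to X\) be the bundle with fibre~\(S\) that is associated to the frame bundle of~\(\T X\).

The bundle \(U=\ker d\pi\) inherits an invariant metric from~\(S\). The bundle \(N=\pi^*\T X\) has an invariant metric because each point of~\(W\) determines an inner product on the tangent space below it. So \(W\to Z\) is a triangular bundle for~\(\Grd\); let~\(\Dual\) be its Clifford algebra. Furthermore, \(W\to X\) is a triangular bundle for \(\Grd\ltimes X\), with zero quotient bundle and with Clifford algebra \(\ctau(S)_X\).

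The algebras \(\Cl(\R^n)\) and \(\CONT_0(\R^n)\) are \(\KK^K\)-equivalent by Bott periodicity. Applying this to the orthonormal frame bundle of~\(N\), we get
\begin{equation}
\label{eq:Thom}
\Dual\cong\ctau(S)_X\otimes_X\CONT_0(\T X)\qquad\text{in }\KK^{\Grd\ltimes W}.
\end{equation}

\begin{lemma}
\label{lem:range}
For any \(\Grd\ltimes X\)-\(\CONT^*\)-algebra~\(C\), both \(\CONT_0(W)\otimes_XC\) and \(\ctau(S)_X\otimes_XC\) are isomorphic in \(\KK^{\Grd\ltimes X}\) to the range of the idempotent \(\gamma_X\otimes_X\ID_C\). Moreover, pull-back gives an isomorphism
\[
\pi^*\colon\gamma_X\cdot\RKK^\Grd_*(X;A,B)\xrightarrow{\cong}\RKK^\Grd_*(W;A,B).
\]
\end{lemma}

\begin{proof}
As a \(K\)-manifold, \(G/K\) is the vector space of real symmetric matrices, and~\(S\) is its complexification. So \(\CONT_0(S)\) and \(\ctau(S)\) are \(\KK^K\)-equivalent to~\(\C\). Both are algebras over~\(G/K\). By Theorem~\ref{the:gamma}, the first equivalence and its inverse lift to classes \(d\colon\CONT_0(S)\to\C\) and \(\eta\colon\C\to\CONT_0(S)\) in \(\KK^G\) with
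\[
d\otimes_\C\eta=\ID_{\CONT_0(S)},\qquad\eta\otimes_{\CONT_0(S)}d=\gamma_G.
\]
The same holds for \(\ctau(S)\). The first assertion follows because \(\CONT_0(S)_X=\CONT_0(W)\).

For \(f\in\RKK^\Grd_*(W;A,B)\), let~\(\bar f\) be the class in \(\KK^{\Grd\ltimes X}\) obtained by forgetting the \(W\)-structure. Put
\[
\Psi(f)=\eta_X\otimes_{\CONT_0(W)}\bar f\otimes_{\CONT_0(W)}d_X.
\]
This class lies in the range of~\(\gamma_X\), and \(\Psi(\pi^*g)=\gamma_X\cdot g\) for all~\(g\).

The two projections \(S\times S\to S\) are \(G\)-homotopic: contract to the zero section and use geodesics in~\(G/K\). So the two projections \(W\times_XW\to W\) are equivariantly homotopic over~\(X\), and~\(f\) has the same pull-back along both. Viewed as classes over the first copy of~\(W\), these pull-backs are \(f\otimes_X\ID_{\CONT_0(W)}\) and \(\pi^*\bar f\) (this argument is from \cite[\S4.3]{EM}). Hence \(\pi^*\Psi(f)=\pi^*(\gamma_X)\cdot f\). Finally, \(\pi^*(\gamma_X)=1\) because the structure group of \(\pi^*\T X\) reduces to~\(K\). Thus~\(\Psi\) is inverse to~\(\pi^*\).
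\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}}]
By~\eqref{eq:Thom} and Lemma~\ref{lem:range}, the algebra~\(\Dual\) is the range of~\(\gamma_X\) on \(\CONT_0(\T X)\). Together with the first duality for \(W\to Z\), this gives
\begin{align*}
\gamma_X\cdot\KK^\Grd_*(\CONT_0(\T X)\otimes A,B)&\cong\KK^\Grd_*(\Dual\otimes A,B)\\
&\cong\RKK^\Grd_*(W;A,B)\cong\gamma_X\cdot\RKK^\Grd_*(X;A,B).
\end{align*}
Compose the class~\(\Theta\) for~\(W\) with the inclusion of the summand~\(\Dual\) into \(\CONT_0(\T X)\), and let~\(\Theta_X\) be the pre-image of the result under the isomorphism~\(\pi^*\). Since~\(\pi^*\) respects Kasparov products, the above isomorphism is the product with~\(\Theta_X\).

For the second isomorphism, we use the second duality twice, for \(W\to Z\) and for \(W\to X\):
\begin{align*}
\gamma_X\cdot\KK^\Grd_*(\CONT_0(X)\otimes A,B)&\cong\KK^\Grd_*(\CONT_0(W)\otimes A,B)\\
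&\cong\KK^{\Grd\ltimes W}_*(\CONT_0(W)\otimes A,\Dual\otimes B)\\
&\cong\KK^{\Grd\ltimes X}_*(\CONT_0(W)\otimes A,\CONT_0(\T X)\otimes B)\\
&\cong\gamma_X\cdot\KK^{\Grd\ltimes X}_*(\CONT_0(X)\otimes A,\CONT_0(\T X)\otimes B).
\end{align*}
The first and last steps are Lemma~\ref{lem:range}. The third step combines~\eqref{eq:Thom} with Theorem~\ref{the:triangular} for the groupoid \(\Grd\ltimes X\) and the coefficients \(\CONT_0(X)\otimes A\) and \(\CONT_0(\T X)\otimes B\).
\end{proof}

\begin{corollary}
\label{cor:full}
If \(\gamma_X=1\), then \eqref{eq:first} and~\eqref{eq:second} hold, and \((\CONT_0(\T X),\Theta_X)\) is an abstract dual for~\(X\). This covers all actions in Example~\textup{\ref{exa:structures}}.
\end{corollary}

In particular, the equivariant Euler characteristic and the Lefschetz map of \cite[\S4.2]{EM} are defined for these actions.

\section{Actions without a dual}
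\label{sec:no_dual}

Let a group~\(\Gamma\) act on a compact space~\(M\). Then \(\RKK^\Gamma_*(M;A,B)\) is isomorphic to \(\KK^\Gamma_*(A,\CONT(M)\otimes B)\), and an abstract dual for~\(M\) is the same as a Poincar\'e dual for \(\CONT(M)\) in \(\KK^\Gamma\), see \cite[\S5]{EM}. It provides classes
\begin{equation}
\label{eq:zigzag}
\begin{gathered}
\mathsf u\in\KK^\Gamma_0(\C,\CONT(M)\otimes\Dual),\qquad\mathsf c\in\KK^\Gamma_0(\Dual\otimes\CONT(M),\C)\\
\text{with}\quad\mathsf u\otimes_\Dual\mathsf c=\ID_{\CONT(M)}.
\end{gathered}
\end{equation}
We show that this equation has no solution in many cases, whatever~\(\Dual\) is.

\subsection{An index for invariant sections}

Let~\(\Lambda\) be a group with property~(T). Its full group \(\CONT^*\)-algebra contains the Kazhdan projection~\(p\), which acts in each unitary representation as the projection onto the invariant vectors. It is a norm limit of continuous, compactly supported probability densities. Namely, take convolution powers of \(h^**h\) for such a density~\(h\) that is positive on a compact Kazhdan set containing the identity (see \cite{AW,BHV}).

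Let \(\Omega\) be a \(\Lambda\)-space with an ergodic invariant probability measure~\(\mu\). Let~\(\Hilm\) be a graded \(\Lambda\)-equivariant Hilbert module over \(\CONT_0(\Omega\times I)\). Suppose that~\(F\) is self-adjoint and that \((\Hilm,F)\) is a \(\Lambda\)-equivariant Kasparov cycle for the action of \(\CONT_0(\Omega)\) by multiplication. Form the Hilbert \(\CONT(I)\)-module
\[
\Hils=\Hilm\otimes_{\CONT_0(\Omega\times I)}\CONT\bigl(I,L^2(\Omega,\mu)\bigr).
\]
Its fibre~\(\Hils_t\) consists of the \(L^2\)-sections of~\(\Hilm\) over \(\Omega\times\{t\}\). The group~\(\Lambda\) acts on~\(\Hils\) by unitaries~\(V_\lambda\), so that~\(p\) acts on~\(\Hils\). We use the same letter for an operator on~\(\Hilm\) and the induced operator on~\(\Hils\).

\begin{lemma}
\label{lem:index}
We have \(p\varphi p=\mu(\varphi)p\) for all \(\varphi\in\CONT_b(\Omega)\). If~\(k\) is a negligible operator on~\(\Hilm\), then \(kp\) is compact on~\(\Hils\). The commutator \([F,p]\) is compact, and \((p\Hils,pFp)\) is a Kasparov cycle for \(\C\) and~\(\CONT(I)\). In particular, the index of~\(pFp\) on~\(p\Hils_t\) is independent of~\(t\).
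\end{lemma}

\begin{proof}
If \(v,v'\in\Hils_t\) are invariant, then so is their pointwise inner product. By ergodicity, it is equal to \(\langle v,v'\rangle\) almost everywhere. This proves the first assertion. It also shows that an orthonormal basis~\((v_j)\) of~\(p\Hils_t\) is pointwise orthonormal almost everywhere.

For \(\xi\in\Hilm\), let \(L_\xi\colon\CONT(I,L^2(\Omega,\mu))\to\Hils\) be the operator \(f\mapsto\xi\otimes f\). Bessel's inequality gives
\[
\sum_j\|L_\xi^*v_j\|^2=\int_\Omega\sum_j|\langle\xi(\omega,t),v_j(\omega)\rangle|^2\,d\mu(\omega)\le\|\xi\|^2.
\]
So \(L_\xi^*pL_\xi\) is compact at each \(t\in I\). The operator \(L_\xi^*V_\lambda L_\xi\) is translation by~\(\lambda\) followed by multiplication by \(\langle\xi,\lambda\xi\rangle\in\CONT_0(\Omega\times I)\). It is therefore norm continuous in~\(t\), locally uniformly in~\(\lambda\). Approximating~\(p\) by densities, we see that \(L_\xi^*pL_\xi\) is norm continuous in~\(t\). So it is compact as an operator on a Hilbert module, and hence so is \(L_\xi^*p\). The rank-one operators on~\(\Hilm\) act on~\(\Hils\) as \(L_{\xi'}L_\xi^*\). Thus \(kp\) is compact if~\(k\) is compact on~\(\Hilm\). If~\(k\) is only negligible, let~\(\varphi\) run through an approximate unit of \(\CONT_0(\Omega)\). Then \(k\varphi p\) is compact, and \(\|(1-\varphi)p\|^2=\mu\bigl((1-\varphi)^2\bigr)\to0\).

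We have \((V_\lambda-1)Fp=(V_\lambda FV_\lambda^*-F)p\). Integration against a compactly supported probability density yields \(kp\) with negligible~\(k\). Passing to the limit shows that \((p-1)Fp\) is compact. So is its adjoint, and hence \([F,p]\). Since \((F^2-1)p\) is compact as well, \((pFp)^2-p\) is compact.
\end{proof}

The identity cycle \((\CONT_0(\Omega),0)\) has index~\(1\), because the invariant vectors in \(L^2(\Omega,\mu)\) are the constants.

\subsection{Actions with an invariant measure}

The \emph{sphere bundle} of a manifold is the space of rays in its tangent bundle.

\begin{theorem}
\label{the:rigid}
Let a group~\(\Gamma\) with property~\textup{(T)} act smoothly on a closed manifold~\(M\). Let~\(\mu\) be an ergodic invariant probability measure on~\(M\) without atoms. Suppose that no invariant probability measure on the sphere bundle projects to~\(\mu\). Then~\(M\) has no \(\Gamma\)-equivariant abstract dual.
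\end{theorem}

\begin{proof}
Fix a Riemannian distance on~\(M\), and let \(\Delta\subseteq M\times M\) be the diagonal. We claim that there is \(\varepsilon>0\) such that
\begin{equation}
\label{eq:gap}
\int\dist(x,y)\,dm(x,y)\ge\varepsilon
\end{equation}
for all invariant probability measures~\(m\) on \((M\times M)\setminus\Delta\) with first marginal~\(\mu\). The spherical blow-up of~\(\Delta\) is an equivariant compactification of \((M\times M)\setminus\Delta\) whose boundary is the sphere bundle. If the integrals tended to zero along a sequence of such measures, then a weak limit point would be an invariant probability measure on the boundary that projects to~\(\mu\). This proves the claim.

Assume that~\eqref{eq:zigzag} has a solution. Represent~\(\mathsf u\) on a Hilbert \(\CONT(M)\otimes\Dual\)-module~\(\Hilm_{\mathsf u}\), and~\(\mathsf c\) on a Hilbert space. Let~\(\Hils_{\mathsf c}\) be the essential subspace of the latter for \(\Dual\otimes\CONT(M)\). The product \(\mathsf u\otimes_\Dual\mathsf c\) is represented on the module
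\[
\Hilm'=\Hilm_{\mathsf u}\otimes_{\CONT(M)\otimes\Dual}\CONT(M,\Hils_{\mathsf c}),
\]
where \(\CONT(M)\) acts on the left through~\(\Hils_{\mathsf c}\). There is a homotopy \((\Hilm,F)\) from the identity cycle at \(t=0\) to this cycle at \(t=1\). We may assume that the left action of \(\CONT(M)\) is unital and that~\(F\) is self-adjoint.

Apply Lemma~\ref{lem:index} with \(\Lambda=\Gamma\) and \(\Omega=M\), using the right module structure. The right and left actions together give a covariant representation of \(\CONT(M\times M)\) on~\(\Hilm\), with the right action as the first variable. It commutes with~\(F\) up to compact operators. Let~\(h\) be the image of the function~\(\dist\). By Lemma~\ref{lem:index}, \(php\) and \(pFp\) commute up to compact operators on~\(p\Hils\).

Let~\(\chi_t\) be the spectral projection of~\(\Delta\) on~\(\Hils_t\). It commutes with~\(h\) and with~\(\Gamma\), and hence with~\(p\). The operator \(php\) vanishes on \(\chi_tp\Hils_t\). A unit vector in \((1-\chi_t)p\Hils_t\) defines an invariant probability measure on \((M\times M)\setminus\Delta\), whose first marginal is~\(\mu\) by Lemma~\ref{lem:index}. So \(php\ge\varepsilon\) on this subspace by~\eqref{eq:gap}. As this holds for all~\(t\), the spectrum of \(php\) on~\(p\Hils\) is contained in \(\{0\}\cup[\varepsilon,\infty)\). Continuous functional calculus now gives an even projection~\(e\) on~\(p\Hils\) with fibres~\(\chi_tp\), and it commutes with \(pFp\) up to compact operators. Thus the index of \(eFe\) on \(\chi_tp\Hils_t\) is independent of~\(t\).

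At \(t=0\), this index is~\(1\). At \(t=1\), we have
\[
\Hils_1=\Hilm_{\mathsf u}\otimes_{\CONT(M)\otimes\Dual}\bigl(L^2(M,\mu)\otimes\Hils_{\mathsf c}\bigr).
\]
Ignore the group action. By Kasparov's stabilisation theorem, the representation of \(\CONT(M\times M)\) on~\(\Hils_1\) is contained in a multiple of \(L^2(M,\mu)\otimes\Hils_{\mathsf c}\). Its spectral measure is therefore absolutely continuous with respect to \(\mu\times\mu'\) for some measure~\(\mu'\). The diagonal is a null set for \(\mu\times\mu'\) because~\(\mu\) has no atoms. So \(\chi_1=0\), and the index is~\(0\). This is a contradiction.
\end{proof}

\begin{corollary}
\label{cor:threshold}
For \(n\ge3\), the torus \(\R^n/\Z^n\) has no \(\SL_n(\Z)\)-equivariant abstract dual. Hence all smooth actions of countable groups on closed \(n\)-manifolds have abstract duals if and only if \(n\le2\).
\end{corollary}

\begin{proof}
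The group \(\SL_n(\Z)\) has property~(T), and Haar measure on the torus is ergodic. An invariant probability measure on the sphere bundle would project to one on the space of rays in~\(\R^n\). By Poincar\'e recurrence for the elementary matrix \(x_i\mapsto x_i+x_j\), the latter measure would be supported in \(\{x_j=0\}\). This cannot hold for all~\(j\). So Theorem~\ref{the:rigid} applies. The case \(n\le2\) is Corollary~\ref{cor:full}.
\end{proof}

\subsection{An example: flag manifolds}

\begin{theorem}
\label{the:flag}
Let \(L\) be a connected non-compact simple Lie group with finite centre, and let \(Q\ne L\) be a parabolic subgroup. Let \(\Gamma\) be~\(L\) or a lattice in~\(L\), acting on \(M=L/Q\). The following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \(Q\) has no Kazhdan factor;
\item \(\gamma_M=1\) in \(\KK^{\Gamma\ltimes M}_0\bigl(\CONT(M),\CONT(M)\bigr)\);
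\item \(M\) has a \(\Gamma\)-equivariant abstract dual.
\end{enumerate}
\end{theorem}

\begin{proof}
The tangent bundle of~\(M\) is associated to the principal \(Q\)-bundle \(L\to M\). So (1) implies~(2) by Lemma~\ref{lem:gamma_one}, and (2) implies~(3) by Corollary~\ref{cor:full}.

Assume that (3) holds and (1) fails. Then~\(Q\) contains a closed, connected, non-compact simple subgroup~\(\Lambda\) with property~(T). By the Howe--Moore Theorem~\cite{HM}, a \(\Lambda\)-invariant vector in a unitary representation of~\(L\) is \(L\)-invariant. This has two consequences. First, \(\Lambda\) acts ergodically on \(\Omega=L/\Gamma\) with its invariant probability measure. Secondly, \(M\) has no \(\Lambda\)-invariant probability measure that is absolutely continuous with respect to Lebesgue measure. Otherwise, the square root of its density would be an \(L\)-invariant half-density on~\(M\), and there is none because~\(Q\) is not unimodular.

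The groupoids \(\Gamma\) and \(L\ltimes\Omega\) are equivalent. The induced equivalence of Kasparov categories takes \(\CONT(M)\) to \(\CONT_0(\Omega\times M)\) with the diagonal action. We transport~\eqref{eq:zigzag} to \(\KK^{L\ltimes\Omega}\) and keep the notation \(\Dual\), \(\mathsf u\),~\(\mathsf c\). Now restrict to~\(\Lambda\). Evaluate~\(\mathsf u\) at the \(\Lambda\)-fixed point \(Q\in M\), and restrict~\(\mathsf c\) to constant functions on~\(M\). This gives classes
\[
\mathsf u'\in\KK^{\Lambda\ltimes\Omega}_0(\CONT_0(\Omega),\Dual),\qquad\mathsf c'\in\KK^{\Lambda\ltimes\Omega}_0\bigl(\Dual,\CONT_0(\Omega)\bigr)
\]
with \(\mathsf u'\otimes_\Dual\mathsf c'=1\).

Represent \(\mathsf u'\) and~\(\mathsf c\) on modules \(\Hilm_{\mathsf u'}\) and~\(\Hilm_{\mathsf c}\), the latter being \(L\)-equivariant. Let~\(\Hils_{\mathsf c}\) be the essential subspace for~\(\Dual\) in the space of \(L^2\)-sections of~\(\Hilm_{\mathsf c}\) over~\(\Omega\). It carries a unital \(L\)-covariant representation of~\(\CONT(M)\) that commutes with~\(\Dual\). Since~\(L\) is transitive on~\(M\), the spectral measure of this representation is absolutely continuous.

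The product \(\mathsf u'\otimes_\Dual\mathsf c'\) is represented on \(\Hilm_{\mathsf u'}\otimes_\Dual\Hilm_{\mathsf c}\), whose space of \(L^2\)-sections is \(\Hils'=\Hilm_{\mathsf u'}\otimes_\Dual\Hils_{\mathsf c}\). This cycle is homotopic to the identity cycle. So its index in Lemma~\ref{lem:index} is~\(1\), and~\(\Hils'\) contains a \(\Lambda\)-invariant unit vector. The algebra \(\CONT(M)\) acts on~\(\Hils'\) through the second factor, unitally and \(\Lambda\)-covariantly. By the stabilisation theorem, this representation of \(\CONT(M)\) is contained in a multiple of~\(\Hils_{\mathsf c}\). Hence the invariant vector defines an absolutely continuous \(\Lambda\)-invariant probability measure on~\(M\). This is a contradiction.
\end{proof}

\begin{example}
The projective space \(\R\mathrm P^n\) has an \(\SL_{n+1}(\Z)\)-equivariant dual if and only if \(n\le2\). For \(\SL_4(\Z)\), the Grassmannian of planes in~\(\R^4\) and the manifold of complete flags have duals, although \(\R\mathrm P^3\) has none.
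\end{example}

\section{Conclusion and outlook}

For any smooth action, the idempotent~\(\gamma_X\) splits the groups in \eqref{eq:first} and~\eqref{eq:second} into two summands. On its range, both duality isomorphisms hold just as for proper actions. The other summand vanishes for many geometric structures. It also vanishes after base change to a proper \(\Grd\)-space, so that it is invisible in the approach of~\cite{EM}. The examples in Section~\ref{sec:no_dual} show that this second summand can prevent the existence of any dual.

We do not know whether the condition \(\gamma_X=1\) is necessary for the existence of a dual beyond the case of flag manifolds. Both of our obstructions use property~(T) and an ergodic measure, and we have no substitute for general actions. We have also not treated manifolds with boundary or the non-trivial coefficient bundles of \cite[\S7.3]{EM}.

Our results do not give new cases of the Baum--Connes Conjecture. They use the dual Dirac method only for the structure group, where Kasparov's theorem provides it, and this is why they need no assumption on the groupoid that acts.

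\end{document}
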